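\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\fdem}{\hspace*{\fill}$\Box$\par}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\law}{\mathrm{Law}}

\begin{document}

\begin{center}
{\large\bf THE NAGAEV-GUIVARC'H METHOD UNDER THE MOMENT\\ CONDITIONS OF THE INDEPENDENT CASE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} {\small\it Herv\'e and P\`ene proved a multidimensional Berry-Esseen theorem in the Prohorov metric for strongly ergodic Markov chains under a moment of order larger than $\max(3,\lfloor d/2\rfloor+1)$, and a first-order Edgeworth expansion under a moment of order larger than $3$. We show that a third moment is enough for both results, in every dimension $d$. More generally, a moment of order $s$ gives the Edgeworth expansion with remainder $o(n^{1-s/2})$, uniformly over convex sets, and a moment of order $p+2$ gives the rate $n^{-1/2}$ in the Wasserstein distance of order $p\ge1$. These are the moment conditions of the i.i.d.~case. The results apply to chains with a spectral gap on $\L^2$, to $v$-geometrically ergodic chains and to iterative Lipschitz models. For the first class we obtain a Berry-Esseen inequality with the optimal dependence on the gap. The proofs use complex perturbations of truncated kernels and never differentiate the dominating eigenvalue.}

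\begin{center}{\bf CONTENTS}\end{center}
1. Introduction, setting and notations\\
2. The operator-type hypothesis and a perturbation lemma (Hypothesis $\cH(s)$)\\
3. Expansions of the eigen-elements\\
4. The truncated random walk\\
5. A multidimensional Berry-Esseen theorem (for the Prohorov metric)\\
6. Edgeworth expansions (Condition $(S_s)$)\\
7. Rates in the Wasserstein distances\\
8. Application to $v$-geometrically ergodic Markov chains\\
9. Application to iterative Lipschitz models

\section{Introduction, setting and notations}

Consider a Markov chain $(X_n)_{n\ge0}$ with stationary distribution $\pi$, a $\pi$-centered function $\xi$ with values in $\R^d$, and the sums $S_n=\xi(X_1)+\cdots+\xi(X_n)$. For i.i.d.~summands with a finite moment of order $s>2$ and an invertible covariance matrix, the central limit theorem has three well-known refinements:

\quad{\bf (a)} for $s\le3$, the rate $O(n^{1-s/2})$ in the Prohorov metric (\cite{Yur} for $s=3$);

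\quad{\bf (b)} for $s\ge3$, the Edgeworth expansion with remainder $o(n^{1-s/2})$, uniformly over convex sets, under a nonlattice condition if $s=3$ and under Cram\'er's condition if $s>3$ \cite{BR};

\quad{\bf (c)} for $\max(1,s-2)\le p<s$, the rate $O(n^{-(s-2)/(2p)})$ in the Wasserstein distance $W_p$. This is $O(n^{-1/2})$ when $s=p+2$. See \cite{Rio,Bob} for $d=1$, and \cite{Rai,Bon} for $d\ge2$ with $p=1$ or $p\ge2$.

These orders of moments cannot be lowered (see \cite{Ibr,Rio}). Our purpose is to prove (a), (b) and (c) for strongly ergodic Markov chains with the same value of $s$.

Herv\'e and P\`ene \cite{HP} combined the Nagaev-Guivarc'h method with the perturbation theorem of Keller and Liverani \cite{KL}. They reached the i.i.d.~moment orders for the local limit theorem and for the one-dimensional Berry-Esseen theorem. Their two other theorems rest on the differentiability of the dominating eigenvalue of the Fourier kernels, and this has a cost. The first-order Edgeworth expansion ($d=1$) requires the order $3+\varepsilon$. The Prohorov rate $n^{-1/2}$ requires the order $\max(3,\lfloor d/2\rfloor+1)+\varepsilon$, because Yurinskii's truncation could not be adapted. The same approach was developed for Markov additive processes in \cite{FHL} and for higher-order expansions in \cite{FP}. Sharp one-dimensional results are available under additional structure: see \cite{Gou} for Gibbs-Markov maps, and \cite{Bol,Mal} for Harris chains under moment conditions on the regeneration blocks. For the earlier literature on uniformly ergodic chains we refer to \cite{Gud,Gha}.

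For $d=1$, the rate $n^{-1/2}$ in $W_1$ is obtained in \cite{DR} under projective conditions. For $d\ge2$ and $v$-geometrically ergodic chains, Srikant \cite{Sri} proved the rate $n^{-1/2}\log n$ in $W_1$ when $|\xi|^3\le v$. Zhang and Xie \cite{ZX1} removed the logarithm when $|\xi|^{3+\varepsilon}\le v$, allowing $\xi$ to depend on time, and they left open whether the exponent $3$ suffices. For $p\ge2$ and $|\xi|^{p+2}\le v$, their rate in $W_p$ is $n^{-1/4}$. Further recent Wasserstein bounds concern uniformly ergodic chains \cite{ZX2}, martingales with moments of order $3p$ \cite{FKS}, and weakly dependent sequences when $p=2$ \cite{HL}. To our knowledge, (a), (b) and (c) were not known with the i.i.d.~moment orders in the generality of any of the three examples below.

Our proofs rest on three observations.

(A) Once $\xi$ is truncated at the level $M$, the Fourier kernels keep a spectral gap for complex frequencies with imaginary part of order $1/M$. Cauchy's inequalities then bound all the derivatives of the characteristic function, so the dimension does not enter the moment condition.

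(B) It is therefore enough to expand the dominating eigenvalue at the origin. This can be done with no loss of moments, and the truncation affects only the remainder.

(C) Montel's theorem, applied in the spectral variable, turns the remainder $O(\cdot)$ into $o(\cdot)$.

Truncation at the level $\sqrt n$ is classical \cite{Nag,Yur,BR}. Expansions of resolvents along a chain of spaces come from \cite{HH,GL,Gou,HP}.

{\bf Probabilistic setting.} The chain has state space $(E,\mathcal E)$, with $\mathcal E$ countably generated, transition probability $Q$ and initial distribution $\mu$. We write $|\cdot|$ for the Euclidean norm on $\R^d$ and $\C^d$, and $\langle\cdot,\cdot\rangle$ for the {\it bilinear} extension of the scalar product. Fourier transforms are $\widehat F(t)=\int e^{i\langle t,x\rangle}F(dx)$. The Prohorov distance $\cP(F,G)$ is the infimum of the $\varepsilon>0$ such that $F(A)\le G(A^\varepsilon)+\varepsilon$ for all Borel sets $A$, where $A^\varepsilon$ is the $\varepsilon$-neighbourhood of $A$. The distance $W_p(F,G)$ is the infimum of $\|Y-Z\|_{\L^p}$ over the couplings of $F$ and $G$. We set $\Gamma=\lim_n n^{-1}\E_\pi[S_nS_n^{\top}]$, and $\sigma^2$ denotes the smallest eigenvalue of $\Gamma$. {\it In all the limit theorems, $\Gamma$ is assumed to be invertible.}

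As in \cite{HP}, $\xi$ is called {\it lattice} if there are $a\in\R^d$, a closed subgroup $H\ne\R^d$, a $Q$-absorbing set $A$ with $\pi(A)=1$, and a bounded measurable $\theta:E\to\R^d$ such that, for all $x\in A$, we have $\xi(y)+\theta(y)-\theta(x)\in a+H$ for $Q(x,\cdot)$-almost all $y$. Otherwise $\xi$ is {\it nonlattice}.

{\bf Functional setting.} Our Banach spaces consist of $\pi$-integrable functions, or of classes of such functions modulo $\pi$, and they contain $1_E$. The symbol $\hookrightarrow$ denotes a continuous embedding, and $\L^p=\L^p(\pi)$. Let $\Pi f=\pi(f)1_E$. The chain is {\it strongly ergodic} on $\cB$ if $Q$ is bounded on $\cB$ and $\|Q^n-\Pi\|_{\cB}\to0$.

We treat the three examples of \cite{HP}.

{\bf Example 1: the strongly ergodic Markov chains on $\L^2(\pi)$.} We prove (a), (b), (c) when $\pi(|\xi|^s)<\infty$ (Corollaries 5.3, 6.5, 7.4). Moreover, if the chain is stationary and $\|Q-\Pi\|_{\L^2}\le1-\gamma<1$, then for all $n\ge1$
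$$\cP\Big(\law\Big(\frac{\Gamma^{-1/2}S_n}{\sqrt n}\Big),\cN(0,\Id)\Big)\le \frac{C_d\;\pi(|\Gamma^{-1/2}\xi|^3)}{\gamma^2\sqrt n}.$$
Here $C_d$ depends only on $d$, and the factor $\gamma^{-2}$ is optimal (Corollary 5.4).

{\bf Example 2: the $v$-geometrically ergodic Markov chains.} We prove (a), (b), (c) when $|\xi|^s\le Cv$ (Corollary 8.2). For functionals that do not depend on time, this answers the question of \cite{ZX1} and improves the rate $n^{-1/4}$ to $n^{-1/2}$.

{\bf Example 3: the iterative Lipschitz models.} For Lipschitz $\xi$, we prove (a), (b), (c) when the random map has a moment of order $s$ and contracts in $\L^s$ (Corollary 9.2, which also covers functionals of polynomial growth). The Edgeworth and Prohorov corollaries of \cite{HP} assume almost sure contraction.

The dependence of the constants on $d$ is not studied. For $s>3$, statement (b) involves a Cram\'er-type assumption, for which we give a practical criterion in Examples 1 and 2 only.

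{\bf Plan of the paper.} Section 2 introduces the hypothesis common to the three examples. Sections 3 and 4 carry out (B) and (C) and truncate the random walk. Statements (a), (b), (c) are proved in Sections 5, 6, 7, and each is applied at once to Example 1. Examples 2 and 3 are the subject of Sections 8 and 9.

\section{The operator-type hypothesis and a perturbation lemma}

Fix a real number $s>2$, and set $m=\lfloor s\rfloor$ and $I=\{1,\ldots,m-1\}\cup\{s-2,s-1\}$. For a locally Lipschitz function $u:\R^d\to\C$ and $c\ge0$, let
$$[u]_c=\mathop{\rm ess\,sup}_{x\in\R^d}\frac{|u(x)|+|\nabla u(x)|}{(1+|x|)^c}.$$
For $0<\eta\le1$, let $\cG_\eta$ be the set of functions $g:\R^d\to\C$ with $g(0)=1$, $|g|\le e^\eta$ and $\Lip(g)\le\eta$. We define $Q_g(x,dy)=g(\xi(y))\,Q(x,dy)$. The usual Fourier kernel $Q(t)$ corresponds to $g=e^{i\langle t,\cdot\rangle}$. By the Markov property,
$$\E_\mu\Big[\prod_{k=1}^ng(\xi(X_k))\Big]=\mu(Q_g^n1_E).$$

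{\bf Hypothesis $\cH(s)$.} {\it Let $\cB_0=\C 1_E$. There are Banach spaces $(\cB_b,\|\cdot\|_b)$, $b\in I$, and constants $C>0$, $\kappa_0\in(0,1)$ such that, for all $b\in I$:

{\rm (H1)} $\|f\|_{\L^{s/b}}\le C\|f\|_b$ for $f\in\cB_b$;

{\rm (H2)} if $a\in I\cup\{0\}$, $a\le b$, $f\in\cB_a$ and $[u]_{b-a}<\infty$, then $u(\xi)f\in\cB_b$ and $\|u(\xi)f\|_b\le C[u]_{b-a}\|f\|_a$;

{\rm (H3)} $Q$ acts on $\cB_b$, with $\|Q^n-\Pi\|_b\le C\kappa_0^n$, and for all $n\ge1$, $\eta\in(0,1]$, $g\in\cG_\eta$ and $f\in\cB_b$,
$$\|Q_g^nf\|_b\le Ce^{\eta n}\big(\kappa_0^n\|f\|_b+\pi(|f|)\big).$$
The initial distribution is called admissible if $\mu\in\cB_{s-2}'$.}

One may think of $\cB_b$ as a space of functions that grow like $|\xi|^b$. By (H2) the spaces increase with $b$. Taking $b=1$ gives $\|\xi\|_{\L^s}\le C$. The distribution $\pi$ is admissible. For admissible $\mu$, applying (H2) to $u=(1+|x|)^{s-2}$ gives
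\begin{equation}\label{mom}
\sup_{k\ge1}\E_\mu\big[|\xi(X_k)|^{s-2}\big]<\infty .
\end{equation}

{\it In the general statements of Sections 2--7, we assume $\cH(s)$ and that $\mu$ is admissible.} A constant is called {\it structural} if it depends only on $d$, $s$, the constants of $\cH(s)$ and the norm of $\mu$ in $\cB'_{s-2}$. In Sections 2--5 the constants $C$, and those implied by $O(\cdot)$, are structural.

{\bf Example} (the strongly ergodic Markov chains on $\L^2(\pi)$).

{\bf Proposition 2.1.} {\it If $Q$ is strongly ergodic on $\L^2$ and $\pi(|\xi|^s)<\infty$, then $\cH(s)$ holds with $\cB_b=\L^{s/b}$. Its constants depend only on $s$, on a bound for $\|\xi\|_{\L^s}$, and on a geometric bound for $\|Q^n-\Pi\|_{\L^2}$. The distribution $\mu=\phi\,\pi$ is admissible if $\phi\in\L^{s/2}$.}

{\it Proof.} (H1) is trivial. (H2) and the last assertion follow from H\"older's inequality. The operator $Q^n-\Pi$ has norm at most $2$ on $\L^1$ and on $\L^\infty$. By the Riesz-Thorin theorem,
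$$\|Q^n-\Pi\|_{\L^p}\le2\|Q^n-\Pi\|_{\L^2}^{2\min(1/p,\,1-1/p)}\qquad(1<p<\infty).$$
The second part of (H3) follows from the first, because
\begin{equation}\label{lattice}
|Q_g^nf|\le e^{\eta n}Q^n|f|=e^{\eta n}\big((Q^n-\Pi)|f|+\pi(|f|)\big).
\end{equation}
\fdem

The next lemma is a form of the Keller-Liverani theorem \cite{KL}. We give a direct proof, which shows that the constants are structural.

{\bf Lemma 2.2.} {\it There are structural constants $\eta,\kappa\in(0,1)$ with the following property, where $\varrho=(1-\kappa)/6$. For $g\in\cG_\eta$, the operator $Q_g$ has on each $\cB_b$ an eigenvalue $\lambda_g$, independent of $b\in I$, with a rank-one eigenprojection $\Pi_g$, such that}
$$|\lambda_g-1|\le\varrho/2,\qquad\|\Pi_g\|_b\le C,\qquad\|Q_g^n-\lambda_g^n\Pi_g\|_b\le C\kappa^n\quad(n\ge0).$$

{\it Proof.} Let $N\ge1$, $\eta\le1/N$ and $g\in\cG_\eta$. Below, $C_N$ may depend on $N$ but $C$ does not. Since $|g(\xi)-1|\le\eta|\xi|$ and $\cB_b\hookrightarrow\L^{s/(s-1)}$, H\"older's inequality gives
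\begin{equation}\label{weak}
\pi(|(Q_g-Q)f|)\le C\eta\|f\|_b .
\end{equation}
We also have $\pi(|Q_gf|)\le e^\eta\pi(|f|)$. Telescoping, we get $\pi(|(Q_g^N-Q^N)f|)\le C_N\eta\|f\|_b$. Next, $[g-1]_b\le C\eta^{\min(b,1)}$ and $Q_g^N1_E-1_E=\sum_{k<N}Q_g^kQ(g(\xi)-1)$. Hence $\|Q_g^N1_E-1_E\|_b\le C_N\eta^{\min(b,1)}$. Now write
$$Q_g^{2N}-\Pi=Q_g^N(Q_g^N-\Pi)+(Q_g^N-\Id)\Pi$$
and apply (H3) to the first term. We obtain
$$\|Q_g^{2N}-\Pi\|_b\le C\kappa_0^N+C_N\eta^{\min(b,1)}.$$
Choosing $N$, and then $\eta$, we make this as small as we wish for all $b\in I$.

By standard perturbation theory, the Riesz projection $\Pi_g$ of $Q_g^{2N}$ for the circle $|\zeta-1|=1/2$ is then close to $\Pi$ in norm. So it has rank one, $|\pi(\Pi_g1_E)-1|\le1/2$, and $\|Q_g^{2N}(\Id-\Pi_g)\|_b\le1/2$. Since $Q_g$ commutes with $\Pi_g$, we have $Q_g\Pi_g=\lambda_g\Pi_g$ for some $\lambda_g\in\C$. The last estimate of the lemma follows, with $\kappa=2^{-1/(2N)}$.

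For $h=\Pi_g1_E$ we have $(\lambda_g-1)\pi(h)=\pi((Q_g-Q)h)$. So $|\lambda_g-1|\le C\eta$ by (\ref{weak}), and it remains to reduce $\eta$. The eigenvalue does not depend on $b$ because the spaces are nested. \fdem

From now on $\eta$, $\kappa$ and $\varrho$ are fixed. The case $g=1$ gives $\|Q^n-\Pi\|_b\le C\kappa^n$. The resolvent
$$R_g(\zeta)=(\zeta-Q_g)^{-1}=\frac{\Pi_g}{\zeta-\lambda_g}+\sum_{n\ge0}\zeta^{-n-1}(Q_g^n-\lambda_g^n\Pi_g)$$
satisfies $\|R_g(\zeta)\|_b\le C$ on the connected open set $\Omega=\{|\zeta|>\kappa+\varrho,\ |\zeta-1|>\varrho\}$. This set contains the circles $\gamma_0=\{|\zeta|=\kappa+2\varrho\}$ and $\gamma_1=\{|\zeta-1|=2\varrho\}$, and
\begin{equation}\label{contour}
\lambda_g^n\Pi_g=\frac1{2i\pi}\oint_{\gamma_1}\zeta^nR_g(\zeta)\,d\zeta,\qquad Q_g^n-\lambda_g^n\Pi_g=\frac1{2i\pi}\oint_{\gamma_0}\zeta^nR_g(\zeta)\,d\zeta\qquad(n\ge0).
\end{equation}

\section{Expansions of the eigen-elements}

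Let $0<\epsilon\le\eta/3$, and let $z\in\C^d$ with $|z|\le\epsilon$. We denote by $\cG(z,\epsilon)$ the set of $g\in\cG_\eta$ such that
$$\Lip(g)\le3\epsilon\qquad\mbox{and}\qquad g(x)=e^{i\langle z,x\rangle}\ \mbox{ for }|x|\le1/\epsilon .$$
The letter $\omega$ stands for a function of $\epsilon$ alone, which is bounded by a structural constant and tends to $0$ with $\epsilon$. It may change from line to line.

\subsection{Expansion of the resolvent}

{\bf Proposition 3.1.} {\it Let $(\nu,\alpha)$ be either $(\pi,s)$ or $(\mu,s-2)$. There is a polynomial $P_\nu(\zeta,z)$ in $z$, of degree at most $\lfloor\alpha\rfloor$, with $P_\nu(\zeta,0)=1/(\zeta-1)$, whose coefficients are holomorphic and bounded by $C$ on $\Omega$, such that for all $g\in\cG(z,\epsilon)$}
$$\sup_{\zeta\in\gamma_0\cup\gamma_1}\big|\nu(R_g(\zeta)1_E)-P_\nu(\zeta,z)\big|\le\epsilon^\alpha\omega(\epsilon).$$

{\it Proof.} Set $e_j(x)=(i\langle z,x\rangle)^j/j!$ and $r_k=g-(e_0+\cdots+e_k)$ for $0\le k\le m$. Then $[e_j]_j\le C|z|^j$, and we claim that
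\begin{equation}\label{rk}
[r_k]_c\le C\epsilon^c\qquad\mbox{for }k\le c\le k+1 .
\end{equation}
Indeed, let $y=\epsilon|x|$. For $y<1$, Taylor's formula gives $|r_k|\le Cy^{k+1}$ and $|\nabla r_k|\le C\epsilon y^k$. For $y\ge1$, bounding each term gives $|r_k|\le Cy^k$ and $|\nabla r_k|\le C\epsilon y^{\max(k-1,0)}$. So $|r_k|\le Cy^c$ everywhere. Likewise $|\nabla r_k|\le C\epsilon y^{c-1}$ if $k\ge1$, and $|\nabla r_0|\le C\epsilon\le C\epsilon^c$. This proves (\ref{rk}).

{\it Step 1: the bound $O(\epsilon^{s-2})$ for $\nu=\mu$.} For $\zeta\in\Omega$, define
\begin{equation}\label{fk}
f_0=\frac{1_E}{\zeta-1},\qquad f_k=(\zeta-Q)^{-1}Q\Big(\sum_{j=1}^ke_j(\xi)f_{k-j}\Big)\quad(1\le k\le m-1).
\end{equation}
By (H2) and induction, $f_k$ is a homogeneous polynomial of degree $k$ in $z$ with values in $\cB_k$. It is holomorphic in $\zeta$, and $\|f_k\|_k\le C|z|^k$.

Let $b\in\{s-2,s-1\}$ and $K=\lfloor b\rfloor$. Summing the equations (\ref{fk}), we find in $\cB_b$
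$$(\zeta-Q_g)\sum_{k=0}^Kf_k=1_E-\sum_{k=0}^KQ\big(r_{K-k}(\xi)f_k\big).$$
By (H2) and (\ref{rk}) with $c=b-k$, each term of the last sum has norm at most $C\epsilon^b$ in $\cB_b$. Applying $R_g(\zeta)$, we get
\begin{equation}\label{Rexp}
\Big\|R_g(\zeta)1_E-\sum_{k=0}^Kf_k\Big\|_b\le C\epsilon^b\qquad(\zeta\in\Omega).
\end{equation}
The case $b=s-2$ gives the announced bound, with $P_\mu=\sum_{k\le m-2}\mu(f_k)$.

{\it Step 2: the bound $O(\epsilon^s)$ for $\nu=\pi$.} The invariance of $\pi$ gives
$$(\zeta-1)\,\pi(R_g(\zeta)1_E)=1+\pi\big(r_0(\xi)R_g(\zeta)1_E\big).$$
We have $\|r_0(\xi)\|_{\L^s}\le C\epsilon$. By (\ref{Rexp}) with $b=s-1$, (H1) and H\"older's inequality, the last term equals $\sum_{k\le m-1}\pi(r_0(\xi)f_k)+O(\epsilon^s)$. Now $r_0=e_1+\cdots+e_{m-k}+r_{m-k}$, and
$$|\pi(r_{m-k}(\xi)f_k)|\le\|r_{m-k}(\xi)\|_{\L^{s/(s-k)}}\,\|f_k\|_{\L^{s/k}}\le C\epsilon^{s-k}\epsilon^k .$$
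Thus $\pi(R_g(\zeta)1_E)=P_\pi(\zeta,z)+O(\epsilon^s)$ uniformly on $\Omega$, where
\begin{equation}\label{Ppi}
P_\pi(\zeta,z)=\frac1{\zeta-1}\Big(1+\sum_{l=1}^m\sum_{j=1}^l\pi\big(e_j(\xi)f_{l-j}\big)\Big).
\end{equation}

{\it Step 3: from $O$ to $o$.} Let $K=\lfloor\alpha\rfloor$. The functions
$$D(\zeta)=\epsilon^{-\alpha}\big(\nu(R_g(\zeta)1_E)-P_\nu(\zeta,z)\big)$$
are holomorphic and uniformly bounded on $\Omega$, and they vanish at infinity. Let us compute their Laurent expansions there. The binomial formula and the Markov property give
$$\E_x[e_k(S_{n+1})]=\sum_{j=0}^kQ\big(e_j(\xi)\,\E_{\cdot}[e_{k-j}(S_n)]\big)(x).$$
Comparing with (\ref{fk}), we see that the coefficient of $\zeta^{-n-1}$ in $f_k$ is $x\mapsto\E_x[e_k(S_n)]$. Integrating the same identity against $\pi$ identifies the coefficients of (\ref{Ppi}). In both cases, the coefficient of $\zeta^{-n-1}$ in $D$ is
$$\epsilon^{-\alpha}\,\E_\nu\Big[\prod_{k=1}^ng(\xi(X_k))-\sum_{j=0}^Ke_j(S_n)\Big].$$
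Fix $n$ and let $Y=\sum_{k\le n}|\xi(X_k)|$. Then $\E_\nu[Y^\alpha]<\infty$, by (\ref{mom}) if $\nu=\mu$. The product is bounded, and it equals $e^{i\langle z,S_n\rangle}$ when $\epsilon Y\le1$. So the integrand is at most $C_n\min((\epsilon Y)^K,(\epsilon Y)^{K+1})$ in modulus. Since $K\le\alpha<K+1$, dominated convergence shows that the coefficient tends to $0$ with $\epsilon$, uniformly in $z$ and $g$.

Take any sequence of triples $(\epsilon,z,g)$ with $\epsilon\to0$. By Montel's theorem, a subsequence of the corresponding functions $D$ converges locally uniformly on $\Omega$. All the Laurent coefficients of the limit are zero, and $\Omega$ is connected, so the limit is zero. Hence $\sup_{\gamma_0\cup\gamma_1}|D|\to0$ uniformly in $z$ and $g$. \fdem

\subsection{Expansion of the dominating eigenvalue}

For real $t$, let $\chi^\nu_{n,j}(t)$ be the $j$-th cumulant of $\langle t,S_n\rangle$ under $\P_\nu$.

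{\bf Corollary 3.2.} {\it The limits
$$\Lambda_j(t)=\frac{i^j}{j!}\lim_n\frac{\chi^\pi_{n,j}(t)}n\quad(1\le j\le m),\qquad B_j(t)=\lim_n\Big(\frac{i^j}{j!}\chi^\mu_{n,j}(t)-n\Lambda_j(t)\Big)\quad(1\le j\le m-2)$$
exist. They are homogeneous polynomials with coefficients bounded by $C$. In particular $\Lambda_1=0$, $\Lambda_2(t)=-\frac12\langle\Gamma t,t\rangle$ and $\sigma\le C$. Set $\Lambda=\sum_j\Lambda_j$ and $B=\sum_jB_j$. There is a structural $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and $g\in\cG(z,\epsilon)$,}
$$|\log\lambda_g-\Lambda(z)|\le\epsilon^s\omega(\epsilon),\qquad|\log\mu(\Pi_g1_E)-B(z)|\le\epsilon^{s-2}\omega(\epsilon).$$

{\it Proof.} Use (\ref{contour}) with $n=0,1$ and Proposition 3.1. Up to an error $\epsilon^s\omega(\epsilon)$, the numbers $\pi(\Pi_g1_E)$ and $\lambda_g\pi(\Pi_g1_E)$ are polynomials in $z$ with constant term $1$ and bounded coefficients. The same holds for $\mu(\Pi_g1_E)$, with an error $\epsilon^{s-2}\omega(\epsilon)$. Taking logarithms, we obtain the two estimates for some polynomials $\Lambda$ and $B$. They have bounded coefficients, no constant term, and degrees at most $m$ and $m-2$.

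To identify them, take $z$ real, $g=e^{i\langle z,\cdot\rangle}$ and $\epsilon=|z|$. For fixed $n$ and $z\to0$, (\ref{contour}) gives
$$\E_\nu[e^{i\langle z,S_n\rangle}]=e^{n\Lambda(z)+B^\nu(z)}+\frac1{2i\pi}\oint_{\gamma_0}\zeta^nP_\nu(\zeta,z)\,d\zeta+o(|z|^\alpha).$$
Here $B^\nu$ is the polynomial that approximates $\log\nu(\Pi_g1_E)$. The integral is a polynomial without constant term, whose coefficients are exponentially small in $n$. Take logarithms and compare the terms of degree $j\le\lfloor\alpha\rfloor$. We find that $i^j\chi^\nu_{n,j}/j!$ differs from the part of degree $j$ of $n\Lambda+B^\nu$ by a term that is exponentially small in $n$. \fdem

\section{The truncated random walk}

For $M\ge1$, let $J_M(x)=x\min(1,M/|x|)$ be the projection onto the ball of radius $M$. It is $1$-Lipschitz. We set
$$S_{n,M}=\sum_{k=1}^nJ_M(\xi(X_k)).$$
This sum is not recentered. It is bounded, so its characteristic function is entire.

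{\bf Lemma 4.1.} {\it Let $z\in\C^d$ satisfy $|\mathrm{Im}\,z|\le\eta/M$ and $|z|+1/M\le\epsilon\le\epsilon_0$. Then}
$$\E_\mu[e^{i\langle z,S_{n,M}\rangle}]=\exp\big(n\Lambda(z)+B(z)+\vartheta\big)+O(\kappa^n),\qquad|\vartheta|\le(n\epsilon^s+\epsilon^{s-2})\,\omega(\epsilon).$$

{\it Proof.} The function $g=e^{i\langle z,J_M(\cdot)\rangle}$ satisfies $|g|\le e^\eta$ and $\Lip(g)\le e^\eta|z|\le3\epsilon$. It equals $e^{i\langle z,x\rangle}$ for $|x|\le M$. So $g\in\cG(z,\epsilon)$. By Lemma 2.2, the left-hand side is $\lambda_g^n\mu(\Pi_g1_E)+O(\kappa^n)$, and Corollary 3.2 applies. \fdem

{\bf Lemma 4.2.} {\it We have $\P_\mu(S_n\ne S_{n,M})\le C(nM^{-s}+M^{2-s})$. For $M=\sqrt n$, this probability is $o(n^{1-s/2})$.}

{\it Proof.} Let $u_M(x)=\min\big(1,(2|x|/M-1)_+\big)$. Then $[u_M]_{s-2}\le CM^{2-s}$, so (H2) and (H3) give
$$\P_\mu(|\xi(X_k)|>M)\le\mu\big(Q^ku_M(\xi)\big)\le\pi(|\xi|>M/2)+C\kappa^kM^{2-s}.$$
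Summing over $k$ proves the first assertion. For the second, fix $k_0$. The terms with $k\le k_0$ are $o(M^{2-s})$ by (\ref{mom}). The other terms add up to at most $n\,o(M^{-s})+C\kappa^{k_0}M^{2-s}$. It remains to let $k_0\to\infty$. \fdem

\section{A multidimensional Berry-Esseen theorem}

\subsection{A general statement}

{\bf Theorem 5.1.} {\it Let $2<s\le3$. Assume that $\cH(s)$ holds and that $\mu$ is admissible. There is a structural constant $C$ such that, for all $n\ge1$,
$$\cP\Big(\law_\mu\Big(\frac{\Gamma^{-1/2}S_n}{\sqrt n}\Big),\cN(0,\Id)\Big)\le\frac{C}{\sigma^s\,n^{(s-2)/2}}.$$
If $s=3$ and $\mu=\pi$, the same bound holds with $y(X_0)+S_n$ in place of $S_n$, for any $y:E\to\R^d$ with $\pi(|y|^3)\le1$.}

The standard Gaussian measure of the $r$-neighbourhood of the boundary of a convex set is at most $C_dr$ \cite[Section 3]{BR}. So the bound also holds for the uniform distance over convex Borel sets. The proof uses Yurinskii's smoothing inequality.

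{\bf Proposition 5.2} (\cite{Yur}, see \cite[Prop.~9.3]{HP}). {\it There is a constant $c_0$, depending only on $d$, such that for every $T>0$ and every probability $F$ on $\R^d$ with moments of order $\lfloor d/2\rfloor+1$,}
$$\cP(F,\cN(0,\Id))\le c_0\bigg[\frac1T+\bigg(\int_{|t|<T}\ \sum_{|\beta|\le\lfloor d/2\rfloor+1}\big|\partial^\beta\big(\widehat F(t)-e^{-|t|^2/2}\big)\big|^2dt\bigg)^{1/2}\bigg].$$

{\it Proof of Theorem 5.1.} Set $L=\sigma^{-s}n^{1-s/2}$ and $M=\sigma\sqrt n$. Since $\sigma\le C$, we have
$$nM^{-s}=L,\qquad M^{2-s}=\sigma^2L\le CL,\qquad n^{-1/2}\le CL .$$
Let $T=c/L$, where $c>0$ is a small structural constant. We may assume $T\ge1$, since otherwise $L>c$ and the bound is trivial. Then $M\ge1$ if $c$ is small. By Lemma 4.2, it is enough to show that $\cP(F,\cN(0,\Id))\le CL$, where $F$ is the law of $\Gamma^{-1/2}S_{n,M}/\sqrt n$.

Let $t\in\C^d$ with $|t|\le2T$ and $|\mathrm{Im}\,t|\le\eta$. Put $z=\Gamma^{-1/2}t/\sqrt n$ and $\epsilon=(1+|t|)/M$. Then $\epsilon^{s-2}\le CL(1+|t|)\le Cc$, so Lemma 4.1 applies if $c$ is small. As $s\le3$, we have $n\Lambda(z)=-\frac12\langle t,t\rangle+O(n\epsilon^s)$ and $B(z)=O(\epsilon^{s-2})$. Therefore
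$$\widehat F(t)=\exp\big(-\tfrac12\langle t,t\rangle+\vartheta'\big)+O(\kappa^n),\qquad|\vartheta'|\le CL(1+|t|)^3 .$$
For $c$ small, this implies $|\vartheta'|\le(1+|t|^2)/4$. Also $\mathrm{Re}\langle t,t\rangle\ge|t|^2-2$. Using $|e^{\vartheta'}-1|\le|\vartheta'|e^{|\vartheta'|}$, we obtain
$$\big|\widehat F(t)-e^{-\langle t,t\rangle/2}\big|\le CLe^{-|t|^2/5}+C\kappa^n .$$
The difference on the left is an entire function. Apply Cauchy's inequalities on the polydisc of radius $\eta/\sqrt d$ centered at a real point $t$ with $|t|\le T$. They bound each derivative in Proposition 5.2 by $CLe^{-|t|^2/6}+C\kappa^n$. Since $T\le C\sqrt n$, we conclude that
$$\cP(F,\cN(0,\Id))\le C\big(L+n^{d/4}\kappa^n\big)\le CL .$$

For the last assertion, replace $y$ by $J_M(y)$. This costs a probability at most $M^{-3}\le L$. In the proof of Lemma 4.1, the factor $\pi(\Pi_g1_E)$ becomes $\pi(e^{i\langle z,J_M(y)\rangle}\Pi_g1_E)$. The two differ by at most $C|z|\,\|y\|_{\L^3}\|\Pi_g1_E\|_{\L^3}\le C\epsilon$, which is absorbed in $\vartheta'$. \fdem

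\subsection{Application to the strongly ergodic Markov chains on $\L^2(\pi)$}

Theorem 5.1 and Proposition 2.1 give the following.

{\bf Corollary 5.3.} {\it Let $Q$ be strongly ergodic on $\L^2$ and let $2<s\le3$. If $\pi(|\xi|^s)<\infty$ and $\mu=\phi\,\pi$ with $\phi\in\L^{s/2}$, then in every dimension}
$$\cP\big(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma)\big)=O(n^{1-s/2}).$$

For $s=3$ the condition on the density is $\phi\in\L^{3/2}$. This is weaker than the conditions of \cite[Cor.~6.3 and 9.2]{HP} for a third moment, even when $d=1$. The corollary applies in particular to the Knudsen gas model discussed in \cite{HP}.

The next inequality should be compared with that of Lezaud \cite{Lez}, which concerns bounded real functionals of reversible chains.

{\bf Corollary 5.4.} {\it Let $\tau\ge1$ be an integer such that $\|Q^\tau-\Pi\|_{\L^2}\le1/2$, and let $\xi\in\L^3$. There is a constant $C_d$, depending only on $d$, such that for all $n\ge1$
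$$\cP\Big(\law_\pi\Big(\frac{\Gamma^{-1/2}S_n}{\sqrt n}\Big),\cN(0,\Id)\Big)\le C_d\,\frac{\tau^2\,\pi(|\Gamma^{-1/2}\xi|^3)}{\sqrt n}.$$
The factor $\tau^2$ cannot be replaced by $o(\tau^2)$.}

If $\|Q-\Pi\|_{\L^2}\le1-\gamma$, one can take $\tau=\lceil1/\gamma\rceil$. This gives the inequality stated in Section 1.

{\it Proof.} We may assume $\Gamma=\Id$. Set $A=\tau\|\xi\|_{\L^3}$ and $L=\tau^2\pi(|\xi|^3)/\sqrt n$. Write $n=n'\tau+j$ with $0\le j<\tau$. By stationarity, we may start the chain at time $-\tau$. The blocks
$$\bar X_k=(X_{j+(k-1)\tau+1},\ldots,X_{j+k\tau}),\qquad k\ge0,$$
form a stationary Markov chain on $E^\tau$. Its kernel satisfies $\|\bar Q^{k+1}-\bar\Pi\|_{\L^2}\le\|Q^{k\tau+1}-\Pi\|_{\L^2}\le2^{-k}$.

Let $\bar\xi(x_1,\ldots,x_\tau)=A^{-1}\sum_i\xi(x_i)$, and let $y$ be the same sum restricted to the last $j$ coordinates. Both have $\L^3$-norm at most $1$, and $S_n/A=y(\bar X_0)+\sum_{k=1}^{n'}\bar\xi(\bar X_k)$. By Proposition 2.1, the block chain satisfies $\cH(3)$ with structural constants that depend only on $d$. Its asymptotic covariance is $\bar\sigma^2\Id$ with $\bar\sigma^2=\tau/A^2$. Since $\bar\sigma\le C$, we have
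$$L=\bar\sigma^{-3}\sqrt{\tau/n}\ge C^{-1}\sqrt{\tau/n}.$$
So we may assume $n\ge2\tau$. Theorem 5.1 then gives $\cP(\law(S_n/\sqrt{n'\tau}),\cN(0,\Id))\le CL$. Multiplication by $\sqrt{n'\tau/n}\le1$ does not increase the Prohorov distance. Finally, $\cN(0,\frac{n'\tau}n\Id)$ is within $C\tau/n\le CL$ of $\cN(0,\Id)$ in total variation.

For the optimality, let $\pi$ be uniform on $\{-1,1\}$, $\xi(x)=x$ and $Q=(1-1/\tau)\Id+\Pi/\tau$. Then $\Gamma=2\tau-1$. For $n=\tau$, the law of $S_n$ has an atom of mass at least $1/(2e)$ at $n$. So the left-hand side is bounded below as $\tau\to\infty$, while the right-hand side remains bounded. \fdem

\section{Edgeworth expansions}

From now on, constants are only required to be independent of $n$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-N})$ for every $N$.

Let $\varphi$ be the density of $\cN(0,\Gamma)$. Define polynomials $H_j$ by
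$$\exp A(h,t)=\sum_{j\ge0}h^jH_j(t),\qquad\mbox{where}\quad A(h,t)=\sum_{j=1}^{m-2}h^j\big(\Lambda_{j+2}(t)+B_j(t)\big).$$
Then $H_0=1$, and $H_j(0)=0$ for $j\ge1$. The Edgeworth density is the real function
$$\psi_n=\sum_{j=0}^{m-2}n^{-j/2}H_j(i\nabla)\varphi,\qquad\mbox{so that}\quad\widehat\psi_n(t)=e^{-\langle\Gamma t,t\rangle/2}\sum_{j=0}^{m-2}n^{-j/2}H_j(t).$$

\subsection{A general statement}

{\it Condition $(S_s)$: for all $0<\delta<T$, \ $\sup\big\{|\E_\mu[e^{i\langle t,S_n\rangle}]|:\ \delta\le|t|\le Tn^{(s-3)/2}\big\}=O(n^{-\infty})$.}

For $s=3$ this involves only compact sets of frequencies, and it holds for nonlattice $\xi$ in the three examples.

{\bf Theorem 6.1.} {\it Let $s\ge3$. Assume that $\cH(s)$ and $(S_s)$ hold and that $\mu$ is admissible. Then, uniformly over the convex Borel sets $A\subset\R^d$,}
$$\P_\mu\Big(\frac{S_n}{\sqrt n}\in A\Big)=\int_A\psi_n(x)\,dx+o(n^{1-s/2}).$$

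For $d=1$ and $s=3$, let $\cN$ be the standard normal distribution function, $m_3=\lim_nn^{-1}\E_\pi[S_n^3]$ and $b_\mu=\lim_n\E_\mu[S_n]$. We obtain the expansion of \cite[Th.~8.1]{HP}:
$$\P_\mu\Big(\frac{S_n}{\sigma\sqrt n}\le u\Big)=\cN(u)+\frac{m_3}{6\sigma^3\sqrt n}(1-u^2)\cN'(u)-\frac{b_\mu}{\sigma\sqrt n}\cN'(u)+o\Big(\frac1{\sqrt n}\Big).$$

The main step is the following estimate. It holds for all $s>2$ and does not use $(S_s)$. Let $F_n$ be the law of $S_{n,\sqrt n}/\sqrt n$ under $\P_\mu$. For a function $K$ and $h>0$, write $K_h=h^{-d}K(\cdot/h)$.

{\bf Proposition 6.2.} {\it There is $\delta>0$ such that, for every $p\ge0$ and every Schwartz function $K$ with $\widehat K$ supported in $\{|t|\le\delta\}$,}
$$\int_{\R^d}(1+|x|)^p\,\big|(F_n-\psi_n)*K_{1/\sqrt n}\big|(x)\,dx=o(n^{1-s/2}).$$

{\it Proof.} Let $t\in\C^d$ with $|t|\le2\delta\sqrt n$ and $|\mathrm{Im}\,t|\le\eta$. For $\delta$ small and $n$ large, Lemma 4.1 applies with $M=\sqrt n$, $z=t/\sqrt n$ and $\epsilon=(1+|t|)/\sqrt n$. It gives
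$$\widehat F_n(t)=e^{-\langle\Gamma t,t\rangle/2}\,e^{A(n^{-1/2},t)+\vartheta}+O(\kappa^n),\qquad|\vartheta|\le n^{1-s/2}(1+|t|)^s\omega(\epsilon).$$
We have $|\vartheta|\le C\epsilon^{s-2}(1+|t|)^2$, and $|A(h,t)|\le C\epsilon(1+|t|)^2$ for $0\le h\le n^{-1/2}$. Reducing $\delta$, we may assume that both are at most $\sigma^2(1+|t|^2)/16$. Also $\mathrm{Re}\langle\Gamma t,t\rangle\ge\sigma^2|t|^2-C$. Taylor's formula for $h\mapsto e^{A(h,t)}$ now yields
$$|\widehat F_n(t)-\widehat\psi_n(t)|\le C\Big(n^{1-s/2}\omega(\epsilon)+n^{-(m-1)/2}\Big)(1+|t|)^Ce^{-3\sigma^2|t|^2/8}+C\kappa^n .$$
Recall that $m-1>s-2$, and that $\omega$ is bounded and tends to $0$ at $0$. So the right-hand side is at most $\varepsilon_nn^{1-s/2}e^{-\sigma^2|t|^2/4}+C\kappa^n$, where $\varepsilon_n\to0$ does not depend on $t$. By Cauchy's inequalities, for every multi-index $\beta$,
$$\int_{t\in\R^d,\ |t|\le\delta\sqrt n}|\partial^\beta(\widehat F_n-\widehat\psi_n)(t)|^2\,dt=o(n^{2-s}).$$
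Let $G=(F_n-\psi_n)*K_{1/\sqrt n}$. Its Fourier transform is $(\widehat F_n-\widehat\psi_n)\widehat K(\cdot/\sqrt n)$. The inequality of Cauchy-Schwarz and Plancherel's theorem give
$$\int(1+|x|)^p|G|\le C\sum_{|\beta|\le p+d+1}\|\partial^\beta\widehat G\|_{L^2(\R^d)}.$$
We conclude by Leibniz's formula. \fdem

{\it Proof of Theorem 6.1.} Let $\nu_n=\law_\mu(S_n/\sqrt n)-\psi_n$, and let $\Delta_n$ be the supremum of $|\nu_n(A)|$ over convex Borel sets. Fix a Schwartz probability density $K$ with $\widehat K$ supported in the unit ball. Fix $T>1$ and set $h=n^{1-s/2}/T$. We first prove that
\begin{equation}\label{smoothed}
\|\nu_n*K_h\|_{L^1}=o(n^{1-s/2}).
\end{equation}
Let $\Theta$ be a Schwartz function such that $\widehat\Theta=1$ on $\{|t|\le\delta/2\}$ and $\widehat\Theta=0$ outside $\{|t|\le\delta\}$. By Proposition 6.2 and Lemma 4.2, $\|\nu_n*\Theta_{1/\sqrt n}\|_{L^1}=o(n^{1-s/2})$. So it is enough to bound
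$$G=\nu_n*K_h-\nu_n*K_h*\Theta_{1/\sqrt n}.$$
Its Fourier transform is supported in $\{\delta\sqrt n/2\le|t|\le1/h\}$. On this set $\widehat\nu_n=O(n^{-\infty})$, by $(S_s)$. Thus $\|G\|_\infty=O(n^{-\infty})$. Moreover $\int|x||G|\le C\sqrt n$, by (\ref{mom}) and $s\ge3$. Splitting the integral at $|x|=n^s$ gives
$$\|G\|_{L^1}\le Cn^{sd}\|G\|_\infty+Cn^{1/2-s},$$
which proves (\ref{smoothed}).

We now use the usual smoothing argument \cite{BR}. Choose $R$ such that $q:=\int_{|y|\le R}K\ge3/4$. For a convex Borel set $A$, the sets
$$A^+=\{x:\mathrm{dist}(x,A)\le Rh\},\qquad A^-=\{x:\mathrm{dist}(x,\R^d\setminus A)>Rh\}$$
are convex. For $|y|\le Rh$ we have $A^--y\subset A\subset A^+-y$, and the two differences lie within $2Rh$ of $\partial A$. Since $|\psi_n|$ is bounded by a constant times the density of $\cN(0,2\Gamma)$, it follows that
$$\nu_n(A^+-y)\ge\nu_n(A)-Ch,\qquad\nu_n(A^--y)\le\nu_n(A)+Ch,$$
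with $C$ independent of $T$. For the other values of $y$ we use $|\nu_n(A^\pm-y)|\le\Delta_n$. Integrating against $K_h(y)\,dy$, we get
$$q|\nu_n(A)|\le\|\nu_n*K_h\|_{L^1}+Ch+(1-q)\Delta_n .$$
Hence $\Delta_n\le2\|\nu_n*K_h\|_{L^1}+2Ch$. By (\ref{smoothed}), $\limsup_nn^{s/2-1}\Delta_n\le2C/T$, and $T$ is arbitrary. \fdem

\subsection{Study of Condition $(S_s)$}

For $s=3$ we use the following result. It is Proposition 5.4 of \cite{HP}, combined with the remarks made there on Condition (P).

{\bf Proposition 6.3} \cite{HP}. {\it Let $Q$ be strongly ergodic on $\cB\hookrightarrow\L^1$. Assume either that $\cB=\L^p$, or that $\cB$ is stable under modulus and has continuous point evaluations. Assume that the $Q(t)$ are bounded on $\cB$ and on a Banach space $\widehat\cB$ with $\cB\hookrightarrow\widehat\cB$, and that $t\mapsto Q(t)$ is continuous for the operator norm from $\cB$ to $\widehat\cB$. Assume finally that, on each compact set of $t$, there are $\kappa'<1$ and $C$ such that
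$$\|Q(t)^nf\|_{\cB}\le C\kappa'^{\,n}\|f\|_{\cB}+C\|f\|_{\widehat\cB}\qquad\mbox{and}\qquad r_{ess}(Q(t))\le\kappa',$$
where $r_{ess}$ is the essential spectral radius on $\cB$. If $\xi$ is nonlattice, then $\|Q(t)^n\|_{\cB}$ decays exponentially, uniformly on the compact subsets of $\R^d\setminus\{0\}$.}

If this applies with $\cB=\cB_1$, then $(S_3)$ holds for every admissible $\mu$. For $s>3$ we use a conditional Cram\'er condition, of the kind found in \cite{GH}.

{\it Condition {\rm (Cr)}: for every $\delta>0$ there is $l\ge1$ such that \ $\sup_{|t|\ge\delta}\E_\pi\big|\E_\pi[e^{i\langle t,S_l\rangle}\,|\,X_0,X_l]\big|<1$.}

In the i.i.d.~case this is Cram\'er's condition.

{\bf Lemma 6.4.} {\it Assume that the space of bounded measurable functions embeds continuously in $\cB_{s-2}$. Then {\rm (Cr)} implies $(S_s)$.}

{\it Proof.} Let $|t|\ge\delta$. Let $Z\le1$ be the modulus of the conditional expectation in (Cr), so that $\E_\pi Z\le1-c$ with $c>0$ independent of $t$. For $|f|\le1$, we have $|Q(t)^kf|\le Q^k|f|$. Therefore
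$$\pi(|Q(t)^{l+k}f|)\le\E_\pi\big[Z\,(Q^k|f|)(X_l)\big]\le(1-c)\,\pi(|f|)+C\kappa^k .$$
Similarly $|\mu(Q(t)^kf)|\le\pi(|f|)+C\kappa^k$. Take $k=\lfloor\sqrt n\rfloor$, use the second inequality once and iterate the first. Since $Q(t)$ is a contraction of $\L^1$, we get
$$|\mu(Q(t)^n1_E)|\le(1-c)^{\lfloor(n-k)/(l+k)\rfloor}+C\kappa^k=O(n^{-\infty}).$$
\fdem

{\bf Corollary 6.5.} {\it Let $Q$ be strongly ergodic on $\L^2$ and let $s\ge3$. Assume that $\pi(|\xi|^s)<\infty$ and $\mu=\phi\,\pi$ with $\phi\in\L^{s/2}$. The expansion of Theorem 6.1 holds if $s=3$ and $\xi$ is nonlattice, or if {\rm (Cr)} holds.}

{\it Proof.} The hypotheses of Proposition 6.3 are verified for $\cB=\L^3$ in \cite[Section 5.3]{HP}. Now use Proposition 2.1 and Lemma 6.4. \fdem

\section{Rates in the Wasserstein distances}

{\bf Theorem 7.1.} {\it Let $s>2$ and $\max(1,s-2)\le p<s$. Assume that $\cH(s)$ holds and that $\mu$ is admissible. If $p>s-2$, assume also that $\sup_k\E_\mu[|\xi(X_k)|^s]<\infty$. Then
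$$W_p\big(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma)\big)=O\big(n^{-(s-2)/(2p)}\big).$$
In particular, for every $p\ge1$, Hypothesis $\cH(p+2)$ gives the rate $n^{-1/2}$.}

No lattice-type condition is needed. The idea of passing through an Edgeworth expansion is due to Bobkov \cite{Bob}, for independent real variables. We need two lemmas.

{\bf Lemma 7.2.} {\it For large $n$, there is a probability density $\bar\psi_n$ such that}
$$\int(1+|x|)^p|\psi_n-\bar\psi_n|=O(n^{-\infty})\qquad\mbox{\it and}\qquad W_p(\bar\psi_n,\varphi)=O(n^{-1/2}).$$

{\bf Lemma 7.3.} {\it We have $\|S_n-S_{n,\sqrt n}\|_{\L^p(\P_\mu)}=O\big(n^{1/2-(s-2)/(2p)}\big)$.}

{\it Proof of Theorem 7.1.} Let $K$ be a Schwartz probability density as in Proposition 6.2, and let $K'=K_{1/\sqrt n}$. For probabilities $F$ and $G$, we have $W_p(F,G)^p\le2^{p-1}\int|x|^p\,d|F-G|$ \cite[Th.~6.15]{Vil}. So Proposition 6.2 and Lemma 7.2 give
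$$W_p(F_n*K',\bar\psi_n*K')=o\big(n^{-(s-2)/(2p)}\big).$$
Convolution with $K'$ moves any probability by $O(n^{-1/2})$ in $W_p$. Also $n^{-1/2}\le n^{-(s-2)/(2p)}$. The theorem now follows from the two lemmas and the triangle inequality. \fdem

{\it Proof of Lemma 7.2.} Since $H_j(0)=0$ for $j\ge1$, we can write $\psi_n=\varphi+n^{-1/2}\mathrm{div}(\varphi V_n)$. Here $V_n$ is a real polynomial vector field of bounded degree, with bounded coefficients. Let $\chi$ be smooth, compactly supported and equal to $1$ on the unit ball. Set
$$U=n^{-1/2}\varphi\,V_n\,\chi(\cdot/\log n),\qquad\rho_\theta=\varphi+\theta\,\mathrm{div}\,U\quad(0\le\theta\le1),\qquad\bar\psi_n=\rho_1 .$$
For large $n$ we have $|\mathrm{div}\,U|\le\varphi/2$, so each $\rho_\theta\ge\varphi/2$ is a probability density. The difference $\psi_n-\bar\psi_n$ vanishes for $|x|<\log n$, and it is bounded by $\varphi$ times a fixed polynomial. This gives the first estimate.

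For the second we use Moser's argument \cite{Mos}. The field $v_\theta=-U/\rho_\theta$ is smooth and compactly supported, and $\partial_\theta\rho_\theta+\mathrm{div}(\rho_\theta v_\theta)=0$. So its flow carries $\varphi$ to $\rho_\theta$. By Minkowski's inequality,
$$W_p(\bar\psi_n,\varphi)\le\int_0^1\Big(\int|v_\theta|^p\rho_\theta\Big)^{1/p}d\theta\le2\Big(\int|U/\varphi|^p\varphi\Big)^{1/p}=O(n^{-1/2}).$$
\fdem

{\it Proof of Lemma 7.3.} Write $\kappa=e^{-as}$ with $a>0$. For $j\ge0$, let $M_j=2^j\sqrt n$, and let $k_j$ be the least $k\ge1$ with $e^{ak}\ge M_j$. For $x\ge0$ and $k\ge1$,
$$(x-\sqrt n)_+\le(x-e^{ak})_++\sum_{j:\,k_j\le k}M_j1_{\{x>M_j\}} .$$
Let $Y_j$ be the number of indices $k\in[k_j,n]$ with $|\xi(X_k)|>M_j$. Then
\begin{equation}\label{split}
|S_n-S_{n,\sqrt n}|\le\sum_{k\ge1}(|\xi(X_k)|-e^{ak})_++\sum_{j\ge0}M_jY_j .
\end{equation}

We first show that the first sum has a finite norm in $\L^p(\P_\mu)$. If $p>s-2$, the additional assumption gives $\E_\mu[(|\xi(X_k)|-e^{ak})_+^p]\le Ce^{-ak(s-p)}$. If $p=s-2$, the function $u=(|x|-e^{ak})_+^p$ satisfies $[u]_{s-2}\le C$. So
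$$\E_\mu[u(\xi(X_k))]\le\pi(u(\xi))+C\kappa^k\le Ce^{-2ak}.$$
In both cases Minkowski's inequality applies.

For the second sum, let $M=M_j$ and $g=\exp(\eta u_M)$, with $u_M$ as in the proof of Lemma 4.2. For large $n$, $g\in\cG(0,2/M)$. Recall that $P_\pi(\zeta,0)=1/(\zeta-1)$. By Proposition 3.1 and (\ref{contour}), the three quantities
$$\lambda_g-1,\qquad\pi(\Pi_g1_E)-1,\qquad\pi\big((Q_g^l-\lambda_g^l\Pi_g)1_E\big)$$
are $O(M^{-s})$, uniformly in $l$. Since $nM^{-s}\le1$, we get for $l\le n$
$$\pi(Q_g^l1_E)=1+O(nM^{-s}),\qquad\|Q_g^l1_E\|_{s-2}\le C .$$
If $k_j>n$, then $Y_j=0$. Otherwise, since $\kappa^{k_j}\le M^{-s}$,
$$\E_\mu[e^{\eta Y_j}]\le\mu\big(Q^{k_j-1}Q_g^{n-k_j+1}1_E\big)=1+O(nM^{-s})+O(\kappa^{k_j})=1+O(nM^{-s}).$$
As $y^p\le C(e^{\eta y}-1)$ for $y\ge0$, this gives
$$\E_\mu[(M_jY_j)^p]\le CnM_j^{p-s}=C\,2^{-j(s-p)}\,n^{(p+2-s)/2}.$$
Take $p$-th roots, sum over $j$, and use (\ref{split}). \fdem

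{\bf Corollary 7.4.} {\it Let $Q$ be strongly ergodic on $\L^2$, let $\pi(|\xi|^s)<\infty$ and let $\mu=\phi\,\pi$. The conclusion of Theorem 7.1 holds for $p=s-2\ge1$ if $\phi\in\L^{s/2}$. It holds for all $\max(1,s-2)\le p<s$ if $\phi$ is bounded.}

\section{Application to $v$-geometrically ergodic Markov chains}

Let $v:E\to[1,\infty)$ be measurable, with $\pi(v)<\infty$. The chain is $v$-geometrically ergodic if there are $C$ and $\rho<1$ such that
$$\int v\,d|Q^n(x,\cdot)-\pi|\le C\rho^nv(x)\qquad(x\in E,\ n\ge1).$$
Such a chain is irreducible and aperiodic.

{\bf Proposition 8.1.} {\it If the chain is $v$-geometrically ergodic and $|\xi|^s\le Cv$, then $\cH(s)$ holds for the spaces of measurable functions with finite norm $\|f\|_b=\sup|f|/v^{b/s}$. The distribution $\mu$ is admissible if $\mu(v^{1-2/s})<\infty$.}

{\it Proof.} (H1) follows from $\pi(v)<\infty$, and (H2) from $1+|\xi|\le Cv^{1/s}$. For $\theta=b/s$, H\"older's inequality gives
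$$\int v^\theta\,d|Q^n(x,\cdot)-\pi|\le2^{1-\theta}\big(C\rho^nv(x)\big)^\theta .$$
This is the first part of (H3). The second follows from (\ref{lattice}). \fdem

{\bf Corollary 8.2.} {\it Assume that the chain is $v$-geometrically ergodic, that $|\xi|^s\le Cv$ and that $\mu(v^{1-2/s})<\infty$.

{\bf (a)} If $2<s\le3$, then $\cP(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma))=O(n^{1-s/2})$.

{\bf (b)} The expansion of Theorem 6.1 holds if $s=3$ and $\xi$ is nonlattice, or if $s\ge3$ and {\rm (Cr)} holds.

{\bf (c)} For $p=s-2\ge1$, we have $W_p(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma))=O(n^{-1/2})$. If $\mu(v)<\infty$, the conclusion of Theorem 7.1 holds for all $\max(1,s-2)\le p<s$.}

{\it Proof.} Apply Theorems 5.1, 6.1 and 7.1. For (b), the hypotheses of Proposition 6.3 hold on $\cB_1$ by \cite[Lemma 10.1]{HP}, and Lemma 6.4 applies. For (c), $\mu(v)<\infty$ implies $\sup_k\mu(Q^kv)<\infty$. \fdem

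\section{Application to iterative Lipschitz models}

\subsection{The models}

Let $(E,\dd)$ be a metric space whose closed balls are compact, and fix $o\in E$. Let $X_n=\Theta_n(X_{n-1})$, where the $\Theta_n$ are i.i.d.~random Lipschitz maps of $E$, independent of $X_0$. Let $\cC$ be the Lipschitz constant of $\Theta_1$, and let $\cM=1+\cC+\dd(\Theta_1o,o)$. Fix $r\ge0$ and set
$$U(x,y)=1+\dd(x,o)+\dd(y,o),\qquad\Delta=\dd\cdot U^r,\qquad W=U^{r+1},\qquad w(x)=W(x,o).$$
Note that $\Delta\le W$. With $q=s(r+1)$, our assumptions are
\begin{equation}\label{iter}
|\xi(x)-\xi(y)|\le C\Delta(x,y),\qquad\E[\cM^q]<\infty,\qquad\E[\cC^q]<1 .
\end{equation}
Fix $\rho\in(0,1)$ with $\|\cC\|_{\L^q}\le\rho$. Consecutive backward iterates $\Theta_1\cdots\Theta_no$ are at distance $O(\rho^n)$ in $\L^q$. So there is a unique stationary distribution $\pi$, and $\pi(w^s)<\infty$. As before, $\pi(\xi)=0$.

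\subsection{Preliminary results}

In place of the weighted H\"older spaces of \cite{HP}, we use a capped distance, in the spirit of \cite{HMS}. For $0<b\le s-1$, let $D_b=\min(1,\Delta)W^b$ and
$$|f|_b=\sup_x\frac{|f(x)|}{w(x)^b},\qquad m_b(f)=\sup_{x\ne y}\frac{|f(x)-f(y)|}{D_b(x,y)},\qquad\|f\|_b=|f|_b+m_b(f).$$
Let $\cB_b$ be the Banach space of functions with $\|f\|_b<\infty$. It is stable under modulus, and $\|\,|f|\,\|_b\le\|f\|_b$.

{\bf Proposition 9.1.} {\it Under (\ref{iter}), Hypothesis $\cH(s)$ holds for these spaces, and $\mu$ is admissible if $\mu(w^{s-2})<\infty$. If $s=3$ and $\xi$ is nonlattice, then $(S_3)$ holds for such $\mu$.}

{\it Proof.} (H1) and the assertion on $\mu$ are clear. We have $1+|\xi|\le Cw$. Using the mean value inequality when $\Delta\le1$, and the bound on $|u|$ when $\Delta>1$, we get
$$|u(\xi(x))-u(\xi(y))|\le C[u]_c\min(1,\Delta)W^c .$$
(H2) follows by the product rule.

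Let $X_k^x$ and $X_k^y$ be the chains started at $x$ and $y$ and driven by the same maps. An index $k$ on $\dd$, $U$, $\Delta$ or $W$ means evaluation at $(X_k^x,X_k^y)$. By independence, $\|\dd_k\|_{\L^q}\le\rho^k\dd$ and $\sup_k\|\dd(X_k^o,o)\|_{\L^q}<\infty$. Hence $\|U_k\|_{\L^q}\le\rho^kU+C$. Since $1+r+(r+1)b\le q$, H\"older's inequality gives, for all $k$ and $n$,
\begin{equation}\label{two}
\E[\Delta_kW_n^b]\le C\rho^k\Delta W^b,\qquad\E[W_n^b]\le C(\rho^n+1/W)^b\,W^b\le CW^b .
\end{equation}
Let $\kappa_1=\rho^{\min(b,1)/2}$. We claim that
\begin{equation}\label{contr}
\E[D_b(X_n^x,X_n^y)]\le C\kappa_1^nD_b(x,y).
\end{equation}
If $\Delta\le\rho^{-n/2}$, then $\Delta\le\rho^{-n/2}\min(1,\Delta)$, and we use the first bound in (\ref{two}) with $k=n$. Otherwise $D_b=W^b$ and $1/W\le\rho^{n/2}$, and we use the second.

Integrating $|f(x)-f(y)|\le m_b(f)W(x,y)^b$ against $\pi(dy)$ gives $|f-\pi(f)|_b\le Cm_b(f)$. So (\ref{contr}) implies $\|Q^n-\Pi\|_b\le C\kappa_1^n$.

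Now let $g$ be any Lipschitz function with $|g|\le e^{\eta}$, where $\eta\ge0$ is arbitrary, and put $\ell=1+\Lip(g)$. We have $Q_g^nf(x)=\E[G^xf(X_n^x)]$ with $G^x=\prod_{k\le n}g(\xi(X_k^x))$, and
$$|G^x-G^y|\le C\ell\,e^{\eta n}\min\Big(1,\sum_{k\le n}\Delta_k\Big).$$
By (\ref{two}), $\E[|G^x-G^y|W_n^b]\le C\ell e^{\eta n}D_b(x,y)$. Also $Q^nw^b\le Cw^b$. Together with (\ref{contr}), these give
$$\|Q_g^nf\|_b\le Ce^{\eta n}\big(\kappa_1^n\|f\|_b+\ell\,|f|_b\big).$$
On the other hand, (\ref{lattice}) gives $|Q_g^nf|_b\le Ce^{\eta n}(\kappa_1^n\|f\|_b+\pi(|f|))$. Write $Q_g^n=Q_g^{\lceil n/2\rceil}Q_g^{\lfloor n/2\rfloor}$ and combine the last two estimates. We obtain
\begin{equation}\label{DF}
\|Q_g^nf\|_b\le C\ell\,e^{\eta n}\big(\kappa_1^{n/2}\|f\|_b+\pi(|f|)\big).
\end{equation}
This completes the proof of (H3).

Finally let $s=3$. We apply Proposition 6.3 with $\cB=\cB_1$, taking for $\widehat\cB$ the space of measurable functions with $|f|_2<\infty$. The $Q(t)$ act on $\widehat\cB$, and $|(Q(t+h)-Q(t))f|_2\le C|h|\,|f|_1$. The required inequality is (\ref{DF}) with $\eta=0$, since $\pi(|f|)\le C|f|_2$. The embedding $\cB_1\hookrightarrow\widehat\cB$ is compact by Ascoli's theorem. So Hennion's theorem \cite{Hen} gives $r_{ess}(Q(t))\le\kappa_1^{1/2}$. \fdem

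\subsection{Limit theorems}

{\bf Corollary 9.2.} {\it Assume (\ref{iter}) and $\mu(w^{s-2})<\infty$.

{\bf (a)} If $2<s\le3$, then $\cP(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma))=O(n^{1-s/2})$.

{\bf (b)} The expansion of Theorem 6.1 holds if $s=3$ and $\xi$ is nonlattice, or if $s\ge3$ and $(S_s)$ holds.

{\bf (c)} For $p=s-2\ge1$, we have $W_p(\law_\mu(S_n/\sqrt n),\cN(0,\Gamma))=O(n^{-1/2})$. If $\mu(w^s)<\infty$, the conclusion of Theorem 7.1 holds for all $\max(1,s-2)\le p<s$.}

{\it Proof.} Combine Proposition 9.1 with Theorems 5.1, 6.1 and 7.1. For the last assertion, the bound on $\|U_k\|_{\L^q}$ gives $Q^kw^s\le Cw^s$. \fdem

{\it Example. The autoregressive models.} Let $X_n=A_nX_{n-1}+\theta_n$ in $\R^d$, with $(A_n,\theta_n)$ i.i.d., and let $\xi(x)=x-\E_\pi[X_0]$. Assume that $\E\|A_1\|^3<1$, $\E|\theta_1|^3<\infty$ and $\E|X_0|<\infty$. Then the rate $n^{-1/2}$ holds in the Prohorov metric and in $W_1$, in every dimension. If $\xi$ is nonlattice, the first-order Edgeworth expansion holds too. When $A_1=0$, we recover the third-moment condition of the i.i.d.~theorems.

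\end{document}
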